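# The complexity of conservative piecewise linear valued CSPs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study valued constraint satisfaction problems (VCSPs) over the rational numbers with finite-valued, piecewise linear cost functions. The functions may be non-convex and discontinuous. Bodirsky, Mamino and Viola showed that submodular languages of this kind are tractable under an additional homogeneity assumption, which gives a short list of candidate values for each variable. Without homogeneity their method does not apply.

We classify all such languages that are *conservative*, that is, contain every unary piecewise linear function. A conservative language is tractable if it is submodular with respect to some total order on the rationals, and NP-hard otherwise. For finitely many non-unary functions the criterion is decidable. In particular, every finite-valued submodular piecewise linear language is tractable.

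The proof uses the graph on pairs of labels that Kolmogorov and Živný introduced for finite domains. This graph shows that a suitable order, if one exists, can be replaced by a piecewise linear one. A new algorithm then combines submodular minimisation with bisection. The same method minimises an arbitrary submodular quadratic function over a box, exactly and in polynomial time.

## 1 Introduction

An instance of the valued constraint satisfaction problem asks for an assignment that minimises a sum of cost functions. The functions come from a fixed set, called a *language*, and one would like to know which languages lead to polynomial-time algorithms. Over finite domains the answer is known. Many optimisation problems, however, have numerical variables, and then the most basic cost functions are the piecewise linear ones.

Two difficulties appear over the rationals. The first is that the order underlying a tractable language can be hidden. For example, $\bigl||x|-|y|\bigr|$ is submodular only after the rationals have been reordered by absolute value. In general, compactness supplies an order but no usable description of it.

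The second difficulty is algorithmic. The functions $|x-2y|$, $|x-y-1|$ and $\min(x+y,1)$ are all submodular in the usual order. With $n$ variables, the first two already generate exponentially many candidate values, which rules out the usual discretisation. The third is concave, which rules out a direct use of linear programming. We overcome both difficulties.

**Related work** Kolmogorov and Živný [14] classified conservative languages over finite domains. Their main tool is a graph whose nodes are ordered pairs of labels, and whose edges record pairs that must be oriented in opposite ways. The classification was later extended to all finite-valued languages over finite domains [18]. Recent work on conservative languages concerns approximation [15] and treewidth [10], again over finite domains.

The study of piecewise linear VCSPs was initiated by Bodirsky, Mamino and Viola [5]. They treat *homogeneous* functions, whose definitions compare a variable only with a constant or with a multiple of another variable. They prove that submodular languages of this kind are tractable, by sampling a finite domain of polynomial size. To our knowledge, the complexity of submodular piecewise linear languages without homogeneity has remained open, even for finite-valued functions.

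General Lipschitz submodular functions on a box can be minimised to accuracy $\varepsilon$ in time polynomial in $1/\varepsilon$ [2, 3]. This does not give exact algorithms. For submodular quadratic functions, semidefinite programming is exact when the linear coefficients are non-positive [13]. Burer, Natarajan and Willemsen [6] study arbitrary linear coefficients and prove that their relaxation is exact for up to three variables. We know of no earlier polynomial-time algorithm for the general case.

**Contributions** We prove the following.

- Every conservative finite-valued piecewise linear language is either tractable or NP-hard. The tractable ones are those that are submodular for some total order.
- Every finite-valued submodular piecewise linear language is tractable. This removes the homogeneity assumption of [5] for finite-valued functions.
- Submodular quadratic programming over a box is solvable in polynomial time.

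We do not treat cost functions that take the value $\infty$, which [5] allows in the homogeneous case. Our algorithms are polynomial in the bit size of the input, and are not claimed to be strongly polynomial.

Two ideas come from [14]. One is the graph on pairs. The other is to describe a set of assignments by conditions on two variables at a time, which goes back to Baker and Pixley [4]. Running submodular minimisation over discrete choices, with a convex problem inside the oracle, is also a known device [9, 12]. The main new point is that nearly optimal assignments can approach a concave crease of a cost function only in one short window. This keeps the number of bisections polynomial.

**Organisation of the paper** Section 2 fixes the notation, and Section 3 states the results. Section 4 gives a pruning lemma used by both algorithms. The theorems are proved in Sections 5–7.

## 2 Background and notation

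A subset of $\mathbb Q^r$ is *semilinear* if it is a finite Boolean combination of rational half-spaces. Semilinear sets are closed under first-order definitions, and first-order sentences about them are decidable [7].

**Definition 1.** *A function $f:\mathbb Q^r\to\mathbb Q$ is* piecewise linear (PL) *if its graph is semilinear. Equivalently, $f$ is affine on each relatively open face of some finite arrangement of rational hyperplanes. A* language *is a set of PL functions. It is* conservative *if it contains all unary PL functions.*

**Definition 2.** *An instance of* $\mathsf{VCSP}(\Gamma)$ *consists of a set $V$ of $n$ variables, a threshold $u\in\mathbb Q$, and a list of $T$ terms $f_t(\boldsymbol x_t)$. Here $f_t\in\Gamma$, and $\boldsymbol x_t$ is a tuple of variables. The question is whether $\sum_t f_t(\boldsymbol x_t)\le u$ for some $\boldsymbol x\in\mathbb Q^V$.*

A language is *tractable* if this problem is in P for each of its finite subsets. It is *NP-hard* if the problem is NP-hard for some finite subset.

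A solvable system of strict and non-strict linear inequalities has a solution of polynomial bit size (see [16, Chapter 10]). Choosing a face for each term shows that every yes-instance over a finite language has a witness of polynomial bit size.

**Definition 3.** *Let $\prec$ be a total order on the domain, with componentwise minimum $\wedge$ and maximum $\vee$. A function $f$ is* submodular *for $\prec$ if*

$$\Delta_f(\boldsymbol x,\boldsymbol y):=f(\boldsymbol x)+f(\boldsymbol y)-f(\boldsymbol x\wedge\boldsymbol y)-f(\boldsymbol x\vee\boldsymbol y)\ \ge\ 0\qquad\forall\,\boldsymbol x,\boldsymbol y.$$

A *binary restriction* of $f$ is obtained by fixing all but two arguments, the remaining two being taken in either order. By a theorem of Topkis [19], $f$ is submodular if and only if every binary restriction $g$ satisfies

$$g(a,a')+g(b,b')\le g(a,b')+g(b,a')\qquad\text{whenever } a\prec b,\ a'\prec b'. \tag{1}$$

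A *symmetric tournament pair* (STP) on a finite set is a pair of commutative operations $\sqcap,\sqcup$ with $\{a\sqcap b,a\sqcup b\}=\{a,b\}$. A function *admits* it if the inequality of Definition 3 holds with $\sqcap,\sqcup$ in place of $\wedge,\vee$.

**Theorem 4** ([14, Corollary 13]). *Consider a language of non-negative rational-valued functions on a finite domain that contains all $\{0,1\}$-valued unary functions. If there is no STP admitted by all its functions, then it is NP-hard.*

**Theorem 5** ([11, 17]). *Let a family of subsets $X$ of a finite set be specified by conditions of the forms $e\in X$, $e\notin X$ and $e\in X\Rightarrow e'\in X$. In polynomial time one can test whether the family is empty and, if it is not, minimise a rational submodular function on it given by a value oracle.*

We also use the fact that linear programs and convex quadratic programs can be solved exactly in polynomial time [16, 20].

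## 3 Our results

For a language $\Gamma$, the graph $G_\Gamma$ has as nodes the ordered pairs $(a,b)$ of distinct rationals. Nodes $(a,b)$ and $(a',b')$ are adjacent if some binary restriction $g$ of a function in $\Gamma$ satisfies

$$g(a,a')+g(b,b')>g(a,b')+g(b,a'). \tag{2}$$

This is the graph of [14], built from binary restrictions rather than from all expressible binary functions. We use it to bring tractable languages into the following form.

**Definition 6.** *A* segment *is a copy of a rational point, or of a non-empty open interval with rational or infinite ends. A* layered domain *$D$ is a finite sequence of disjoint segments, ordered first by segment and then by value.*

*A* layered language *is a finite set of submodular functions on $D$ that are PL on every product of segments and satisfy the following for some constant $L\ge1$: moving one argument by $h$ inside its segment changes the value by at most $Lh$.*

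**Definition 7.** *Let $\Lambda$ be a layered language. An instance of* $\mathsf{Min}(\Lambda)$ *consists of terms from $\Lambda$ and a non-empty finite set of* options *for each variable. An option is a closed bounded interval inside one segment, possibly a point, together with an affine cost on that interval. Options are given in binary.*

*The task is to choose an option and a value in it for each variable, minimising the sum of the terms and the option costs.*

The classification rests on three theorems.

**Theorem 8.** *If a conservative language is not submodular for any total order on $\mathbb Q$, then it is NP-hard.*

**Theorem 9.** *Let $\Gamma$ be a finite language.*

*(a) It is decidable whether $\Gamma$ is submodular for some total order on $\mathbb Q$.*

*(b) If it is, then there are a layered language $\{\hat f\mid f\in\Gamma\}$ on a domain $D$, a map $\pi:\mathbb Q\to D$, and unary PL functions $u_{f,k}$ such that*

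$$f(x_1,\dots,x_r)=\hat f(\pi(x_1),\dots,\pi(x_r))+\sum_k u_{f,k}(x_k)\qquad\forall f\in\Gamma. \tag{3}$$

*Moreover, $\mathbb Q$ splits into finitely many points and open intervals, each of which $\pi$ maps affinely into one segment.*

**Theorem 10.** *For every layered language $\Lambda$, the problem $\mathsf{Min}(\Lambda)$ can be solved in polynomial time.*

**Corollary 11.** *A language that is submodular for some total order on $\mathbb Q$ is tractable. Every conservative language without such an order is NP-hard.*

*Proof.* The second statement is Theorem 8. For the first, take an instance over a finite subset of the language and apply (3). The cost becomes a sum of layered terms in the values $\pi(x_i)$, plus one unary PL function $U_i(x_i)$ for each variable.

Split $\mathbb Q$ into points and open intervals as in Theorem 9(b), and refine this partition so that every $U_i$ is affine on each part. Let $N$ bound the numerators and denominators in a witness, if one exists. We can take $\log N$ polynomial. Shrink each part to a closed bounded interval, with endpoints of polynomial size, that retains all its rationals within this bound. The answer is unchanged.

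For variable $i$, the image of such an interval under $\pi$ is an option. Its cost is $U_i\circ\pi^{-1}$ if $\pi$ is injective on the interval, and the minimum of $U_i$ on the interval otherwise. Solve the resulting instance by Theorem 10 and compare the optimum with $u$. □

This proof also works when arbitrary unary PL functions are supplied as part of the input. The special case of the usual order is the following.

**Corollary 12.** *Every language of finite-valued PL functions that are submodular for the usual order is tractable.*

The algorithmic method is not restricted to PL functions.

**Theorem 13.** *Given a rational symmetric matrix $Q$ with $Q_{ij}\le0$ for $i\ne j$, and a rational vector $\boldsymbol c$, one can find a minimiser of $\boldsymbol x^{\mathsf T}Q\boldsymbol x+\boldsymbol c^{\mathsf T}\boldsymbol x$ over $[0,1]^n$ in polynomial time.*

No assumption is made on the diagonal of $Q$ or on the signs in $\boldsymbol c$.

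## 4 Proof preliminaries: pruning a product of intervals

Suppose that each variable has a finite list of *slots*. These are closed bounded intervals such that the maximum of each is at most the minimum of the next. A *cell* $B$ selects a slot $B_i$ for each variable $i$. A *state* is a pair $(B,\boldsymbol x)$ with $x_i\in B_i$ for all $i$.

For one variable, the pairs $(I,a)$ with $a\in I$ form a chain along which both $I$ and $a$ are non-decreasing. So cells and states are both products of chains. A submodular function of $\boldsymbol x$ is submodular on states, and so is any function of a single pair $(B_i,x_i)$.

A *pattern* $[i,I;j,J]$ is the set of cells with $B_i\ge I$ and $B_j\le J$, where $i=j$ is allowed. A *region* is the set of cells that avoid a given list of patterns.

Encode a cell $B$ by the set $\{(i,I)\mid I\le B_i\}$. Then avoiding a pattern, and lying in one, are expressed by conditions of the kind in Theorem 5. In particular, regions are closed under $\wedge$ and $\vee$.

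Let $F$ be a function on states with minimum $F^*$. A region is *valid* if it contains the cell of some optimal state.

**Lemma 22 below and the proof of Theorem 13 both rely on the next statement.**

**Lemma 14.** *Let $\mathcal S$ be a valid region. Let $\tilde F$ be a submodular function on states with $|\tilde F-F|\le\eta$, which can be minimised over any one cell of $\mathcal S$ in polynomial time. Then in polynomial time we can find*

*(a) a state with $F\le F^*+2\eta$, and*

*(b) a valid region $\mathcal S'\subseteq\mathcal S$ in which every cell has a state with $F\le F^*+4n^2\eta$.*

*Proof.* For $B\in\mathcal S$ put $H(B)=\min_{\boldsymbol x\in B}\tilde F(B,\boldsymbol x)$. Applying submodularity to minimising states of two cells shows that $H$ is submodular. Compute its minimum $H^*$ on $\mathcal S$ by Theorem 5. Since $\mathcal S$ is valid, $|H^*-F^*|\le\eta$, and a minimising state gives (a).

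Put $e(B)=H(B)-H^*\ge0$. Call a pattern *bad* if it contains no cell $W\in\mathcal S$ with $e(W)\le2\eta$. Theorem 5 identifies all bad patterns. Let $\mathcal S'$ consist of the cells of $\mathcal S$ that avoid them. The cell of an optimal state has $e\le2\eta$, so $\mathcal S'$ is valid.

Let $B\in\mathcal S'$. For all $i,j$, the pattern $[i,B_i;j,B_j]$ contains $B$ and so is not bad. Choose a cell $W^{ij}\in\mathcal S$ in it with $e(W^{ij})\le2\eta$. The cell $\bigwedge_jW^{ij}$ is at most $B$, and its $i$-th slot is at least $B_i$. Hence

$$B=\bigvee_i\bigwedge_jW^{ij}.$$

As $e$ is submodular and non-negative, both $e(A\wedge A')$ and $e(A\vee A')$ are at most $e(A)+e(A')$. Thus $e(B)\le2n^2\eta$. So $B$ has a state with $F\le F^*+(2n^2+2)\eta$, which proves (b). □

## 5 Proof of Theorems 8 and 9

Section 5.1 proves Theorem 8. In Section 5.2 we use $G_\Gamma$ to replace an arbitrary order by a semilinear preorder. In Section 5.3 we turn this preorder into the map $\pi$.

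### 5.1 NP-hard case

Suppose that no total order satisfies (1) for $\Gamma$. Each instance of (1) depends on only two comparisons. By propositional compactness, there are finite sets $\Gamma'\subseteq\Gamma$ and $A\subseteq\mathbb Q$ such that no total order on $A$ satisfies (1) for the restrictions of $\Gamma'$ to $A$.

We claim that these restrictions admit no common STP. Suppose they do, and write $a\to b$ if $a\ne b$ and $a\sqcap b=a$. Then the inequality in (1) holds whenever $a\to b$ and $a'\to b'$.

For $a'\to b'$, the function $g(\cdot,a')-g(\cdot,b')$ is therefore non-decreasing along arcs. It is thus constant on each strong component of the tournament. So (1) is an equality whenever $a,b$ lie in one strong component, and by symmetry whenever $a',b'$ do. Order the components along the arcs, and order each component arbitrarily. This order satisfies (1), a contradiction.

Adding constants makes the restrictions non-negative. By Theorem 4, they form an NP-hard language together with the $\{0,1\}$-valued unary functions on $A$. Extend these unary functions by zero to $\mathbb Q$.

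It remains to force the variables into $A$. Let $p(a)=0$ for $a\in A$ and $p(a)=1+|a|$ otherwise. Then $p\in\Gamma$. Every PL function satisfies $|f(\boldsymbol x)|=O(1+\sum_k|x_k|)$. Hence moving all values outside $A$ to a fixed element of $A$ changes any term by at most $C\sum_ip(x_i)$, for an integer constant $C$. Adding $CT$ copies of $p(x_i)$ for every $i$ therefore makes the optimum over $\mathbb Q$ equal to the original optimum over $A$. □

### 5.2 Properties of graph $G_\Gamma$

Let $\Gamma$ be finite and submodular for a total order $\prec$. For $f\in\Gamma$ and an argument position $k$, write $f_k(a;\boldsymbol y)$ for the value of $f$ with $a$ in position $k$ and $\boldsymbol y$ elsewhere. Put

$$\partial_kf(a,b;\boldsymbol y)=f_k(b;\boldsymbol y)-f_k(a;\boldsymbol y).$$

Write $a\sim b$ if $\partial_kf(a,b;\cdot)$ is constant for all $f$ and $k$. This is an equivalence relation. Changing $\boldsymbol y$ one coordinate at a time shows that, for $a\ne b$, we have $a\sim b$ exactly when $(a,b)$ is isolated in $G_\Gamma$. Call $(a,b)$ *increasing* if $a\prec b$, and *decreasing* otherwise.

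**Lemma 15.** *Graph $G_\Gamma$ has the following properties.*

*(a) Every edge joins an increasing pair to a decreasing pair.*

*(b) Let $(a,b)$ and $(c,d)$ be increasing, with $a$ and $b$ in the closed $\prec$-interval from $c$ to $d$. Then every neighbour of $(a,b)$ is a neighbour of $(c,d)$.*

*(c) Fix a non-isolated increasing pair $(a_0,b_0)$. The non-isolated increasing pairs are exactly the ends of walks of length four from $(a_0,b_0)$.*

*Proof.* **(a)** If both pairs are increasing, or both are decreasing, then (2) contradicts (1).

**(b)** Let $g$ witness an edge between $(a,b)$ and $(a',b')$, and put $m=g(\cdot,a')-g(\cdot,b')$. By (a) we have $b'\prec a'$, so $m$ is non-increasing for $\prec$. Thus $m(c)\ge m(a)>m(b)\ge m(d)$, which is (2) for $(c,d)$.

**(c)** By (a), such a walk ends in a non-isolated increasing pair. Conversely, let $(a,b)$ be such a pair, and put $c=a\wedge a_0$ and $d=b\vee b_0$. By (b), the node $(c,d)$ shares a neighbour with $(a_0,b_0)$, and it shares one with $(a,b)$. □

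Define $a\sqsubseteq b$ if $a\prec b$ or $a\sim b$. By (b), the classes of $\sim$ are $\prec$-intervals. So $\sqsubseteq$ is a total preorder with exactly these classes. By (1) and the definition of $\sim$,

$$\partial_kf(a,b;\boldsymbol y)\ge\partial_kf(a,b;\boldsymbol y')\qquad\text{if } a\sqsubseteq b\text{ and }\boldsymbol y\sqsubseteq\boldsymbol y'\text{ componentwise}. \tag{4}$$

By (c), $a\sqsubseteq b$ holds exactly when no walk of length four leads from $(a_0,b_0)$ to $(b,a)$. If the graph has no edges, this is true for any choice of $(a_0,b_0)$. Adjacency is first-order definable from $\Gamma$, so **the preorder $\sqsubseteq$ is semilinear**.

This also proves Theorem 9(a). Consider the sentence saying that, for some $(a_0,b_0)$, the relation defined by walks is a total preorder satisfying (4). It is first-order, and it is true if $\Gamma$ has a submodular order. Conversely, if it is true, then any total order refining the preorder satisfies (1).

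### 5.3 Constructing $\pi$

**Lemma 16.** *There is a curve $s\mapsto\top(s)$ such that every $y\in\mathbb Q$ satisfies $y\sqsubseteq\top(s)$ eventually. The curve is constant, or is $c\pm s$ with $s\downarrow0$, or is $\pm s$ with $s\uparrow\infty$. There is a curve $\bot$ of the same kind for the reverse preorder.*

*Proof.* Take a line arrangement, containing the diagonal, such that $\sqsubseteq$ and its reverse are unions of faces. Cut $\mathbb Q$ at the finitely many $a$ for which $(a,a)$ lies on another line.

Over each resulting open interval, a single face borders the diagonal from above. So all sufficiently close $a<b$ in that interval compare in the same way, uniformly on closed bounded subintervals. By transitivity, the preorder is constant, strictly increasing or strictly decreasing on the interval.

One of these finitely many points and intervals is cofinal. Otherwise each would have a strict upper bound, and the largest of these bounds would be strictly above itself. On a cofinal part, stay constant or move towards its upper end. The construction of $\bot$ is symmetric. □

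Fix $f$ and $k$, and consider $f_k(a;\top(s),\dots,\top(s))$. For each $a$ this is eventually affine in $s$. Define $\Theta^\top_{f,k}(a)\in\mathbb Q^2$ to be its pair (slope, intercept) if $s\uparrow\infty$, and the pair $(0,\text{limit})$ otherwise. Define $\Theta^\bot_{f,k}$ in the same way. The first components of these maps are PL and take finitely many values. The second components are PL.

Order $\mathbb Q^2$ lexicographically. For $a\sqsubseteq b$ and every $\boldsymbol y$, inequality (4) and Lemma 16 give

$$\Theta^\top_{f,k}(b)-\Theta^\top_{f,k}(a)\ \le\ \bigl(0,\partial_kf(a,b;\boldsymbol y)\bigr)\ \le\ \Theta^\bot_{f,k}(b)-\Theta^\bot_{f,k}(a). \tag{5}$$

Put

$$\pi=\sum_{f,k}\bigl(\Theta^\bot_{f,k}-\Theta^\top_{f,k}\bigr),\qquad D=\pi(\mathbb Q).$$

By (5), $a\sqsubseteq b$ implies $\pi(a)\le\pi(b)$. If equality holds, then every instance of (5) is tight, and so $a\sim b$. Thus $\pi$ is an order isomorphism from $\mathbb Q/{\sim}$ onto $D$.

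Split $\mathbb Q$ into points and open intervals $P$ on which every $\Theta$ has constant first component and affine second component. Each $\pi(P)$ is a point, or an open interval in a line $\{\gamma\}\times\mathbb Q$. Cut $D$ at these points and at the ends of these intervals. This makes $D$ a layered domain. Cutting $\mathbb Q$ further at the preimages of the cut points gives the partition required in Theorem 9(b).

Define a right inverse $\tau$ of $\pi$ as follows. On a point segment, choose any preimage. An open segment lies in some $\pi(P)$, and there we use the affine inverse of $\pi|_P$. Set

$$\hat f(z_1,\dots,z_r)=f(\tau(z_1),\dots,\tau(z_r)).$$

This function is PL on each product of segments, and it is submodular by (4).

If $z,z'$ lie in one open segment, then $\tau(z)$ and $\tau(z')$ lie in one part $P$. The first components in (5) then vanish, and (5) bounds $|\partial_kf(\tau(z),\tau(z');\boldsymbol y)|$ by a constant times $|z-z'|$. So the functions $\hat f$ form a layered language.

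Finally, $\tau\pi(a)\sim a$. Hence $u_{f,k}(a)=\partial_kf(\tau\pi(a),a;\boldsymbol y)$ does not depend on $\boldsymbol y$, and it is PL. Replacing the arguments of $f$ one at a time gives (3). □

## 6 Proof of Theorem 10

We close $\Lambda$ under identification of arguments, so that each term may be assumed to have distinct variables. Let $r$ be the largest arity, and assume $T\ge1$. Constants in $O(\cdot)$ depend only on $\Lambda$.

Section 6.1 describes where the cost functions fail to be convex. Section 6.2 gives the algorithm, and Section 6.3 analyses it.

### 6.1 Creases

Fix $f\in\Lambda$ and a segment for each argument, and discard the arguments whose segments are points. The result extends to a continuous submodular PL function $g$ on an open box $O\subseteq\mathbb R^d$. We call $g$ a *patch*. There are finitely many patches.

For each patch, fix a hyperplane arrangement such that $g$ is affine on every chamber (full-dimensional face). A *facet* is the part in $O$ of a face of dimension $d-1$. We use the following terms.

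- A hyperplane is a *wall* if its normal has exactly one non-zero entry, or exactly two non-zero entries of opposite signs. The closed half-spaces of a wall are closed under $\wedge$ and $\vee$.
- A number $c$ is *critical* if some non-empty intersection of hyperplanes of the arrangement lies in a hyperplane $\{y_k=c\}$. There are finitely many critical numbers.

Near a point $\boldsymbol p$ of a facet with normal $\boldsymbol a$, we have

$$g(\boldsymbol y)=\text{affine}+\kappa\max\bigl(0,\boldsymbol a\cdot(\boldsymbol y-\boldsymbol p)\bigr).$$

Applying (1) to a small rectangle centred at $\boldsymbol p$ gives $\kappa a_ka_l\le0$ for $k\ne l$. So $\kappa\ge0$ on walls with two non-zero entries. If the facet is not in a wall and $\kappa\neq0$, then $\kappa<0$ and all non-zero entries of $\boldsymbol a$ have the same sign.

**Definition 17.** *A* crease *is the closure in $O$ of a facet that is not in a wall and has $\kappa\ne0$. It* involves *coordinate $k$ if $a_k\ne0$.*

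A line segment is *generic* if it lies in no hyperplane of the arrangement and avoids all faces of dimension at most $d-2$. Every line segment can be made generic by an arbitrarily small translation.

The first lemma says that two points of one crease violate modularity in proportion to their distance.

**Lemma 18.** *There is a constant $c_0>0$ such that, if $\boldsymbol y,\boldsymbol y'$ lie on one crease involving $k$, then $\Delta_g(\boldsymbol y,\boldsymbol y')\ge c_0|y_k-y'_k|$.*

*Proof.* The facet lies inside one chamber of the arrangement formed by the walls alone. Let $\sigma$ be the closure of this chamber in $O$. It is convex and closed under $\wedge$ and $\vee$. All facets in its interior have $\kappa\le0$. So $g$ is concave along generic line segments in that interior, and hence concave on $\sigma$.

Let $\ell^-$ and $\ell^+$ be the affine functions that agree with $g$ on the two sides of the facet. By concavity, both are at least $g$ on $\sigma$. Both equal $g$ on the crease. Name them so that $\ell^-(\boldsymbol z)-\ell^+(\boldsymbol z)=\boldsymbol a\cdot\boldsymbol z-b$ with $\boldsymbol a\ge0$. Then

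$$\begin{aligned}
\Delta_g(\boldsymbol y,\boldsymbol y')&\ge\ell^-(\boldsymbol y)+\ell^-(\boldsymbol y')-\ell^-(\boldsymbol y\wedge\boldsymbol y')-\ell^+(\boldsymbol y\vee\boldsymbol y')\\
&=\boldsymbol a\cdot(\boldsymbol y\vee\boldsymbol y')-b\ =\ \tfrac12\sum_la_l|y_l-y'_l|.
\end{aligned}$$

The last equality uses $\boldsymbol a\cdot\boldsymbol y=\boldsymbol a\cdot\boldsymbol y'=b$. As there are finitely many creases, the lemma follows. □

The second lemma says that a crease cannot end when we move in coordinates that no nearby crease involves.

**Lemma 19.** *Let $R\subseteq O$ be a full-dimensional closed box whose interior $R^\circ$ has no point with a critical coordinate. Let $U$ be a set of coordinates, none of which is involved in a crease meeting $R^\circ$.*

*(a) For any fixed values of the other coordinates, $g$ is convex on $R$ in the coordinates of $U$.*

*(b) Suppose that $\boldsymbol p,\boldsymbol p'\in R^\circ$ differ only in $U$. If $\boldsymbol p$ lies on a crease involving $k$, then so does $\boldsymbol p'$.*

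*Proof.* Call a vector supported on $U$ a *$U$-direction*. Creases meeting $R^\circ$ are parallel to all $U$-directions. So a generic line segment in $R^\circ$ with such a direction crosses no crease.

**(a)** Walls with one non-zero entry do not meet $R^\circ$. Hence a generic line segment in a $U$-direction crosses only facets with $\kappa\ge0$, and $g$ is convex along it. The claim follows by continuity.

**(b)** It is enough to prove the claim for $\boldsymbol p,\boldsymbol p'$ in a small ball around an arbitrary point $\boldsymbol q\in R^\circ$, since the line segment from $\boldsymbol p$ to $\boldsymbol p'$ is covered by finitely many such balls. Choose the ball inside $R^\circ$ so that it meets only hyperplanes through $\boldsymbol q$.

No coordinate is constant on the intersection of the walls through $\boldsymbol q$, because $\boldsymbol q$ has no critical coordinate. So some vector $\boldsymbol v$ with no zero entry is parallel to all these walls. The conditions for being parallel have the form $v_l=\alpha v_m$ with $\alpha>0$. Taking absolute values, we may assume that all entries of $\boldsymbol v$ are positive.

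On the ball, consider $\phi=\boldsymbol v\cdot\nabla g$, which is constant on each chamber. Across a facet it jumps by $\kappa\,\boldsymbol a\cdot\boldsymbol v$. This is zero on walls. It is non-zero on creases, since their normals have entries of one sign. So $\phi$ jumps exactly across creases. It follows that $\phi$ takes equal values at any two points of the ball that lie in chambers and differ by a $U$-direction.

Let $H$ be the hyperplane of the crease through $\boldsymbol p$. Then $\boldsymbol p'\in H$ as well. Translate both points by the same arbitrarily small vector parallel to $H$, so that the first lies in the facet of this crease and neither lies on another hyperplane. By the previous paragraph, $\phi$ has the same jump across $H$ at the two translated points. So the second also lies on a crease in $H$. The union of the creases in $H$ is closed in $O$, and therefore contains $\boldsymbol p'$. Every crease in $H$ involves $k$. □

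### 6.2 The algorithm

#### Stage 1: Turning options into slots

Suppose that an option is a single point $a$ of an open segment, with cost $c$. Replace it by a short interval $[a,a+\delta]$ inside the segment, with cost $c+TL(x-a)$. Moving the variable back to $a$ never increases the total cost, so the problem is unchanged.

For each variable, cut the options in open segments at all their endpoints, at all points where two option costs cross, and at the critical numbers of all patches. Keep a cheapest cost on each resulting closed interval. On a point segment, keep a cheapest option.

We obtain polynomially many slots $I$, each with an affine cost $U_I$. All slots in open segments have positive length. The objective on states is

$$F(B,\boldsymbol x)=\sum_tf_t(\boldsymbol x_t)+\sum_iU_{B_i}(x_i).$$

A cell $B$ determines a patch for each term $t$, and a full-dimensional box $B_t$ in the domain of that patch. The interior $B_t^\circ$ has no point with a critical coordinate.

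#### Stage 2: Pruning and bisecting

We maintain a region $\mathcal S$ and a mesh size $h>0$. Each slot in an open segment is either *active* or *settled*. Initially $\mathcal S$ contains all cells, all these slots are active, and $h$ is at least the length of every slot.

For a state $(B,\boldsymbol x)$, put $\tilde x_i=\min B_i$ if $B_i$ is active, and $\tilde x_i=x_i$ otherwise. Define

$$\tilde F(B,\boldsymbol x)=\sum_tf_t(\tilde{\boldsymbol x}_t)+\sum_iU_{B_i}(x_i),\qquad\eta=TrLh.$$

One round consists of the following steps.

1. Apply Lemma 14 to $\mathcal S$ and $\tilde F$, obtaining $\mathcal S'$.
2. Mark an active slot $I$ of variable $i$ if there are a cell $B\in\mathcal S'$ with $B_i=I$ and a term $t$ such that $B_t^\circ$ meets a crease involving the coordinate of $i$.
3. Declare all unmarked active slots settled. Bisect each marked slot that is longer than $h/2$. Both halves are active and keep the affine cost of the slot.
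4. Let $\mathcal S$ be the set of new cells that subdivide cells of $\mathcal S'$, and halve $h$.

#### Stage 3: Recovering an exact solution

Choose a slot from Stage 1 for each variable, and a closed chamber of the relevant patch for each term. On the resulting polytope, $F$ is affine. Every state belongs to such a polytope.

Each of these linear programs has polynomial size. So we can compute an integer $N$, with $\log N$ polynomial, that bounds the denominators of all their optimal values. One of these values is $F^*$.

Run Stage 2 until a round with $2\eta<1/N^2$ has been performed, and take the state given by Lemma 14(a). Minimise $F$ over a polytope containing that state. The value obtained lies in $[F^*,F^*+2\eta]$ and has denominator at most $N$. It therefore equals $F^*$.

### 6.3 Correctness and running time

**Lemma 20.** *At the start of each round the following hold.*

*(a) Region $\mathcal S$ is valid, and every active slot has length at most $h$.*

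*(b) If $B\in\mathcal S$ and a crease meets $B_t^\circ$, then every coordinate involved in the crease has an active slot in $B$.*

*Proof.* Both claims hold initially. Part (a) is preserved by Lemma 14 and step 3. The new set $\mathcal S$ is a region: replace each forbidden pattern $[i,I;j,J]$ by the pattern using the lowest part of $I$ and the highest part of $J$.

For (b), let the new cell $B$ subdivide $B'\in\mathcal S'$. A crease meeting $B_t^\circ$ also meets the interior of $B'_t$. By induction, the slots of $B'$ that it involves were active. They were therefore marked, so their parts remain active. □

**Lemma 21.** *Each round takes time polynomial in the input size and in the size of the current list of slots.*

*Proof.* The map $(B_i,x_i)\mapsto\tilde x_i$ is non-decreasing, so $\tilde F$ is submodular on states. By Lemma 20(a), $|\tilde F-F|\le\eta$.

Let $B\in\mathcal S$. Apply Lemma 19(a) to each term, with $U$ the set of its settled coordinates. The hypothesis holds by Lemma 20(b). So each term of $\tilde F$ is convex on $B$. Its affine pieces can be listed by a computation in dimension at most $r$, and minimising $\tilde F$ over $B$ is a linear program. Hence Lemma 14 applies.

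For step 2, enumerate the choices of slots for the at most $r$ variables of each term. Test by Theorem 5 whether a choice extends to a cell of $\mathcal S'$, and by linear programming whether its interior meets a given crease. □

It remains to show that the number of slots does not grow too fast.

**Lemma 22.** *Each round bisects $O(n^2T^2)$ slots.*

*Proof.* Let $I$ be a marked slot, witnessed by a cell $B\in\mathcal S'$, a term $t$ and a point $\boldsymbol p\in B_t^\circ$ on a crease. Let $g$ be the patch, and let $k$ be the coordinate whose slot is $I$. By Lemma 14(b), there is a state $(B,\boldsymbol x)$ with $F\le F^*+4n^2\eta$. We regard $\boldsymbol x_t$ as a point of the domain of $g$.

The active coordinates of $\boldsymbol p$ are within $h$ of those of $\boldsymbol x_t$. Move the settled coordinates of $\boldsymbol p$, staying in $B_t^\circ$, until they too are within $h$. By Lemmas 19(b) and 20(b), the resulting point $\boldsymbol y$ lies on a crease $K$ involving $k$. It satisfies

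$$y_k\in I,\qquad\|\boldsymbol y-\boldsymbol x_t\|_\infty\le h.$$

Assign $I$ to the tuple $(t,g,K,k)$. There are $O(T)$ such tuples.

Suppose that a second slot $I'$ is assigned to the same tuple, with state $(B',\boldsymbol x')$ and point $\boldsymbol y'$. The meet and the join of the two states both cost at least $F^*$. So $\Delta_F$ of the two states is at most $8n^2\eta$. The slot costs contribute zero to this quantity, and every term contributes a non-negative amount. Therefore

$$\Delta_g(\boldsymbol x_t,\boldsymbol x'_t)\le8n^2\eta.$$

Passing to $\boldsymbol y,\boldsymbol y'$ changes each of the four values in $\Delta_g$ by at most $rLh$. Lemma 18 now gives

$$c_0|y_k-y'_k|\le8n^2\eta+4rLh=O(n^2Th).$$

Thus all slots assigned to one tuple meet a common interval of length $O(n^2Th)$. Those that are bisected have disjoint interiors and length greater than $h/2$. So there are $O(n^2T)$ of them for each tuple. □

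The number of rounds is polynomial, because $h$ is halved each time. By Lemma 22 the number of slots stays polynomial, and so does the bit size of their endpoints. Lemma 21 and Stage 3 complete the proof of Theorem 10. □

## 7 Proof of Theorem 13

Scale $Q$ and $\boldsymbol c$ to be integral. Let $F$ be the objective, which is submodular by (1), and let $F^*$ be its minimum on $[0,1]^n$. Let $M\ge2$ be an integer bound on the spectral norm of $Q$. This time the slots are fixed in advance, and only the region shrinks.

**Choosing the slots** Take a minimiser whose set $J$ of coordinates in $(0,1)$ is as small as possible. The gradient of $F$ vanishes on $J$. The submatrix $Q_{JJ}$ is non-singular, since otherwise we could move along its kernel, at constant cost, until another coordinate reached $0$ or $1$.

By Cramer's rule, the coordinates of this minimiser have denominators at most $(2M)^n$. They therefore lie in $\{0\}\cup[\delta,1-\delta]\cup\{1\}$, where $\delta$ is the largest power of two not exceeding $(2M)^{-n}$.

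Put $K=2n^2$. Split $[\delta,\frac12]$ at the powers of two, and split each part into $K$ equal intervals. Use these intervals, their mirror images under $x\mapsto1-x$, and the points $0$ and $1$ as the slots of every variable. There are polynomially many slots, and the minimum over states is $F^*$. Every point of a slot of length $w>0$ has distance at least $\max(Kw,\delta)$ from both $0$ and $1$.

**Nearly optimal cells are nearly convex** We maintain a valid region $\mathcal S$ and a number $E>0$ such that every cell of $\mathcal S$ has a point with $F\le F^*+E$. Initially $\mathcal S$ contains all cells, and $E$ is an upper bound on $\max F-\min F$ over $[0,1]^n$.

Let $B\in\mathcal S$, and let $\boldsymbol x\in B$ be such a point. Write $w_i$ for the length of $B_i$, and put $J(B)=\{i\mid w_i>0\}$. If $\boldsymbol x\pm\boldsymbol d\in[0,1]^n$, then

$$\boldsymbol d^{\mathsf T}Q\boldsymbol d=\tfrac12\bigl(F(\boldsymbol x+\boldsymbol d)+F(\boldsymbol x-\boldsymbol d)\bigr)-F(\boldsymbol x)\ge-E.$$

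By scaling, every $\boldsymbol d$ supported on $J(B)$ satisfies both

$$\boldsymbol d^{\mathsf T}Q\boldsymbol d\ge-\frac E{K^2}\sum_{i\in J(B)}\frac{d_i^2}{w_i^2}\qquad\text{and}\qquad\boldsymbol d^{\mathsf T}Q\boldsymbol d\ge-\frac E{\delta^2}\|\boldsymbol d\|_2^2. \tag{6}$$

**One round** We add a separable correction of the kind used in the $\alpha$BB method [1]:

$$\tilde F(B,\boldsymbol x)=F(\boldsymbol x)+\frac E{K^2}\sum_{i\in J(B)}\frac{(x_i-\min B_i)(x_i-\max B_i)}{w_i^2}.$$

Each summand depends on one pair $(B_i,x_i)$, so $\tilde F$ is submodular on states. It differs from $F$ by at most $\eta=nE/(4K^2)$. By the first inequality in (6), it is convex on every cell of $\mathcal S$, and so it can be minimised there in polynomial time.

Lemma 14 gives a valid region in which every cell has a point within $4n^2\eta=E/(4n)$ of optimal. We replace $\mathcal S$ by this region and halve $E$.

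**Termination** After polynomially many rounds we have $E<\delta^2M^{-n}$. The product of the non-zero eigenvalues of an integer symmetric matrix is a non-zero integer. Hence every non-zero eigenvalue of a principal submatrix of $Q$ has absolute value at least $M^{-n}$.

The second inequality in (6) now shows that $Q_{J(B)J(B)}$ is positive semidefinite for every $B\in\mathcal S$. So $F$ itself is convex on every cell of $\mathcal S$. Lemma 14(a), applied with $\tilde F=F$ and $\eta=0$, returns an exact minimiser. □
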